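\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
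\newtheorem{remark}[theorem]{Remark}

\title{A geometric Tesler identity and Garsia--Haiman modules for ordered set partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a partition $\mu$ of $k$ and an integer $n\geq k$ we attach a bigraded
$\Sn_n$-module. It is the Garsia--Haiman module when $n=k$, and the ring of the
Delta conjecture at $t=0$ when $\mu$ is a row. These modules are the fibres of a
sheaf on the Hilbert scheme of $k$ points in the plane. For all $n$ and $k$ we
resolve this sheaf, in the derived category, by direct images of tautological
bundles on nested Hilbert schemes. The case $n=k$ resolves the Procesi bundle, and
the cases $n\le k$ lift the leading terms of the Garsia--Haiman--Tesler identity.
For every $n$ and $\mu$ we deduce a formula, in terms of the nabla operator, for the
Frobenius characteristic of the derived fibre, and a bound on its homological
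amplitude that does not depend on $n$. The bound extends the $n!$ theorem and
Macdonald positivity to ordered set partitions for several infinite families of
shapes. For an arbitrary shape it reduces this extension to finitely many values
of $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Delta conjecture of Haglund, Remmel and Wilson \cite{HRW} expresses
$\Delta'_{e_{k-1}}e_n$ through decorated labelled Dyck paths. Its rise version was
proved in \cite{DM,BHMPS} and its valley version in \cite{BGLQZ}. D'Adderio, Iraci and
Vanden Wyngaerd \cite{DIV} formulated an analogue for square paths, of which a fall
version is proved in \cite{QZ}. They also showed that at $q=0$ their conjecture
becomes the Delta conjecture. This common specialization has an algebraic model,
the ring $R_{n,k}$ of Haglund, Rhoades and Shimozono \cite{HRS}, whose dimension is
the number $k!\,S(n,k)$ of ordered set partitions of $[n]$ with $k$ blocks.

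The ring $R_{n,n}$ is the coinvariant algebra, which is also the one-row case of the
Garsia--Haiman modules. These have dimension $n!$ by Haiman's theorem \cite{H1};
see \cite{Gth,GKSX} for recent work on them. Griffin \cite{Gri} unified the rings
$R_{n,k}$ with the singly graded Garsia--Procesi modules. One would like a bigraded
theory that contains both the rings $R_{n,k}$ and the $n!$ theorem.

\medskip

The natural candidate is a sheaf $Q_{n,k}$ on the Hilbert scheme of $k$ points, whose
general fibre is the algebra of functions on the surjections from $[n]$ to the $k$
points. Our main result, Theorem~\ref{thm:main}, resolves $Q_{n,k}$ for all $n$ and
$k$. Over a reduced subscheme it is the inclusion--exclusion formula for
surjections, and the point is that this formula survives every collision of the
points. The characters of its terms are sums of generalized Pieri coefficients, like
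those on which the computations of \cite{DIV} rest. Their alternating sum is evaluated by the
Garsia--Haiman--Tesler identity \cite{GHT}.

We obtain the Frobenius characteristic of the derived fibre of $Q_{n,k}$ at every
monomial ideal (Theorem~\ref{thm:char}), and a vanishing theorem for its higher
homology (Theorem~\ref{thm:tor}). We conjecture that the higher homology always
vanishes. \emph{We do not prove this for all shapes.} We prove it for the families in
Corollary~\ref{cor:families}, and for any given shape we reduce it to finitely many
values of $n$.

\medskip

Several ideas come from earlier work. The shape of the resolution is suggested by the
alternating multiple point complexes of Goryunov and Mond \cite{GM} and by Scala's
complex \cite{Sc}. Playing fibre dimension against homological dimension is the
method of \cite{BKR,H1,H2}. The sheaf in Lemma~\ref{lem:kernel} is an analogue, for
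nested Hilbert schemes, of Ginzburg's sheaf on the commuting variety \cite{Gi}. In
equivariant $K$-theory, the identity of \cite{GHT} was related to Hilbert schemes by
Carlsson, Nekrasov and Okounkov \cite{CNO}.

\medskip

Section~2 recalls the $n!$ theorem and the geometry that we need. Section~3
introduces our modules and states the results. Section~4 concerns symmetric
functions. Section~5 studies nested Hilbert schemes, and Section~6 builds the
resolution. Section~7 completes the proofs and gives some consequences. Section~8
lists open problems. A coherence statement used in Section~6 is proved in the
Appendix.

\section{The $n!$ theorem}

We work over $\C$ and set $A=\C[x,y]$. Let $H_k$ be the Hilbert scheme of
subschemes $\xi=\Spec A/I$ of length $k$ of the plane. It carries the tautological
bundle $\cB_k$ with fibre $A/I$, and we set $\cO(1)=\det\cB_k$. The torus
$\mathbb{T}=(\C^*)^2$ acts on $H_k$, and its fixed points are the monomial subschemes
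$\xi_\mu$ for $\mu\vdash k$. The variables $q$ and $t$ record the degrees in $x$ and $y$.

The \emph{isospectral Hilbert scheme} is the reduced subscheme of
$H_k\times(\C^2)^k$ on which the $k$ points list the support of $\xi$ with
multiplicities. The direct image $P_k$ of its structure sheaf on $H_k$ is the
\emph{Procesi bundle}. Let $H_{k-1,k}$ be the scheme of pairs $\xi'\subset\xi$ of
lengths $k-1$ and $k$. We denote its projections to $H_{k-1}$ and $H_k$ by $\rho$ and
$\pi$, and we set $L=\ker(\cB_k\to\cB_{k-1})$.

The following facts are proved or recalled in \cite[Section~3]{H1} and in \cite{H2}.
\begin{enumerate}
\item[(H1)] The scheme $H_k$ is smooth and irreducible of dimension $2k$, with trivial
canonical bundle. For $k\geq1$, the subschemes supported at a given point form a variety of
dimension $k-1$.
\item[(H2)] The scheme $H_{k-1,k}$ is smooth and irreducible of dimension $2k$, with
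canonical bundle $L^{-1}$. The pairs supported at a given point form a variety of
dimension $k-1$.
\item[(H3)] The sheaf $P_k$ is locally free of rank $k!$. Its fibre at $\xi_\mu$ is the
Garsia--Haiman module, whose Frobenius characteristic is $\Ht_\mu$. The sign-isotypic
part of $P_k$ is $\cO(1)$, and $R\pi_*\rho^*P_{k-1}=P_k$.
\item[(H4)] The bundle $P_k$ is tilting: it generates the derived category of $H_k$ and
$\Ext^{i}(P_k,P_k)=0$ for $i>0$. Hence $P_k^*$ is tilting too.
\end{enumerate}

We write $D^{\leq a}$ for the complexes without cohomology in degrees $>a$. A perfect
complex $C$ has \emph{Tor-amplitude in $[a,b]$} if it is locally a complex of free
modules placed in these degrees. Equivalently, $C\in D^{\leq b}$ and its derived dual
$C^\vee$ lies in $D^{\leq -a}$. We use the acyclicity lemma in the following form.

\begin{lemma}\label{lem:depth}
Let $C$ be a perfect complex over a regular local ring $(R,\mathfrak m)$ of
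dimension $c$, with Tor-amplitude in $[a,b]$. Let $H^i$ be its lowest nonzero
cohomology module. If $\mathfrak m$ is an associated prime of $H^i$, then $i\geq a+c$.
\end{lemma}
\begin{proof}
The local cohomology of $R$ is concentrated in degree $c$, so that of $C$ vanishes in
degrees $<a+c$. On the other hand
$H^i_{\mathfrak m}(C)=H^0_{\mathfrak m}(H^i)\neq0$.
\end{proof}

\section{Garsia--Haiman modules for ordered set partitions}

\emph{The notation for symmetric functions is fixed in Section~\ref{sec:SF}.}

\begin{definition}
Consider the tuples $(\xi,p_1,\dots,p_n)\in H_k\times(\C^2)^n$ in which $\xi$ is reduced
and $\{p_1,\dots,p_n\}=\xi$. Let $Y_{n,k}$ be their closure, with its reduced structure,
and let $Q_{n,k}$ be the direct image of $\cO_{Y_{n,k}}$ on $H_k$. For $\mu\vdash k$ we
denote by $R_{n,\mu}$ the fibre of $Q_{n,k}$ at $\xi_\mu$.
\end{definition}

At a reduced $\xi$, the fibre of $\cB_k^{\otimes n}$ is the algebra of functions on the
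maps $[n]\to\xi$. Thus $Q_{n,k}$ is the torsion-free quotient of $\cB_k^{\otimes n}$
given generically by restriction to the surjective maps. It vanishes for $n<k$, and
$Q_{k,k}=P_k$. The ring $R_{n,\mu}$ is a bigraded $\Sn_n$-equivariant quotient of
$\C[x_1,y_1,\dots,x_n,y_n]$. Its dimension is at least $k!\,S(n,k)$, with equality
exactly when $Q_{n,k}$ is locally free at $\xi_\mu$.

\begin{conjecture}\label{conj}
For every $\mu\vdash k$ and $n\geq k$, we have $\dim R_{n,\mu}=k!\,S(n,k)$.
\end{conjecture}

\begin{definition}
For $0\leq j\leq k$, let $N_{j,k}$ be the normalization of the closure in
$H_j\times H_k$ of the set of pairs $\xi'\subset\xi$ with $\xi$ reduced. Its projections to
$H_j$ and $H_k$ are again called $\rho$ and $\pi$. We set
\[
\cM_{j,k}=\ker(\pi^*\cB_k\to\rho^*\cB_j),
\]
which is a vector bundle of rank $k-j$.
\end{definition}

We will see that $N_{j,k}$ is Cohen--Macaulay of dimension $2k$, so that
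$\omega_{j,k}=\pi^!\cO_{H_k}$ is a sheaf.

\begin{theorem}\label{thm:main}
For all $n,k\geq0$, the sheaf $Q_{n,k}$ has a filtration in the
$\mathbb{T}\times\Sn_n$-equivariant derived category of $H_k$, with graded pieces
\begin{equation}\label{eq:pieces}
R\pi_*\bigl(\omega_{j,k}\otimes\rho^*\cO(-1)\otimes\cM_{j,k}^{\otimes n}\bigr)[j],
\qquad j=0,1,\dots,k.
\end{equation}
The piece with $j=0$ is $\cB_k^{\otimes n}$, and it maps to $Q_{n,k}$ by the natural
surjection.
\end{theorem}

\begin{theorem}\label{thm:char}
For every $\mu\vdash k$ and every $n$,
\[
\sum_{i\geq0}(-1)^i\Frob\Tor_i(Q_{n,k},\C_{\xi_\mu})=\Ht_{n,\mu},
\]
where $\Ht_{n,\mu}$ is the homogeneous part of degree $n$ of
\begin{equation}\label{eq:nabla}
T_\mu^{-1}\Exp\Bigl[X\Bigl(B_\mu-\frac1M\Bigr)\Bigr]
\sum_{l\geq0}\nabla\Bigl(e_l\Bigl[\frac XM\Bigr]\Ht_\mu\Bigr).
\end{equation}
\end{theorem}

\begin{definition}
For $\xi\in H_k$, let $\Hilb^j(\xi)\subset H_j$ be the set of its subschemes of length
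$j$. The \emph{excess} of $\xi$ is
\[
e(\xi)=\max_{0\leq j\leq k}\bigl(\dim\Hilb^j(\xi)-(k-j)\bigr).
\]
It is nonnegative, as one sees from $j=k$.
\end{definition}

\begin{theorem}\label{thm:tor}
Let $\xi\in H_k$.
\begin{enumerate}
\item For every $n$, we have $\Tor_i(Q_{n,k},\C_\xi)=0$ whenever $i\geq\max(1,e(\xi))$.
\item If $Q_{n,k}$ is locally free at $\xi$ for $k<n<k+e(\xi)$, then it is locally free
at $\xi$ for all $n$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for all $n$ when $e(\xi_\mu)\leq1$.
\end{theorem}

\section{Symmetric functions}\label{sec:SF}

\subsection{Notation}

Our conventions are those of \cite[Section~4]{DIV}. We use plethystic notation, with
$M=(1-q)(1-t)$ and $\Exp[X]=\sum_{n\geq0}h_n[X]$. The modified Macdonald polynomials
are $\Ht_\mu$. The sum and the product of the weights $q^at^b$ of the cells of $\mu$ are
$B_\mu$ and $T_\mu$, and they are the characters of $\cB_k$ and $\cO(1)$ at $\xi_\mu$.
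The operator $\nabla$ multiplies $\Ht_\mu$ by $T_\mu$. For $|\mu|-|\nu|=m$, the Pieri
coefficients $c_{\mu\nu}$ and $\bar c_{\mu\nu}$ are defined by
\[
h_m^\perp\Ht_\mu=\sum_{\nu\subset\mu}c_{\mu\nu}\Ht_\nu,\qquad
e_m^\perp\Ht_\mu=\sum_{\nu\subset\mu}\bar c_{\mu\nu}\Ht_\nu .
\]

\subsection{Two known identities}

From $T_\mu\Ht_\mu[X;q^{-1},t^{-1}]=\omega\Ht_\mu$ we get
\begin{equation}\label{eq:invert}
T_\nu^{-1}\,c_{\mu\nu}(q^{-1},t^{-1})=T_\mu^{-1}\,\bar c_{\mu\nu}.
\end{equation}
Let $\overline\nabla$ act as $(-1)^d\nabla$ in degree $d$. The Garsia--Haiman--Tesler
identity \cite{GHT} reads
\begin{equation}\label{eq:tesler}
\overline\nabla\bigl(\Exp[-X/M]\,\Ht_\nu[X+1]\bigr)=\Exp[X/M-XB_\nu].
\end{equation}

\subsection{The family $\Ht_{n,\mu}$}

\begin{proposition}\label{prop:pieri}
The degree $n$ part of \eqref{eq:nabla} is
\[
\Ht_{n,\mu}=T_\mu^{-1}\sum_{\nu\subset\mu}(-1)^{|\nu|}\,\bar c_{\mu\nu}\,
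h_n[X(B_\mu-B_\nu)].
\]
\end{proposition}
\begin{proof}
We have $\Ht_\mu[X-1]=\sum_\nu(-1)^{k-|\nu|}\bar c_{\mu\nu}\Ht_\nu$. Replace $X$ by
$X+1$, multiply by $\Exp[-X/M]$ and apply $\overline\nabla$. By \eqref{eq:tesler} we obtain
\[
\sum_{l\geq0}\nabla\bigl(e_l[X/M]\Ht_\mu\bigr)
=\sum_\nu(-1)^{|\nu|}\bar c_{\mu\nu}\Exp[X/M-XB_\nu].
\]
Now multiply by $T_\mu^{-1}\Exp[X(B_\mu-1/M)]$.
\end{proof}

\begin{remark}
By \eqref{eq:nabla}, the sum in Proposition~\ref{prop:pieri} vanishes for $n<k$ and
equals $\Ht_\mu$ for $n=k$. These leading terms of the Tesler identity are the
characters of the cases $Q_{n,k}=0$ and $Q_{k,k}=P_k$ of Theorem~\ref{thm:main}. The
proof of that theorem does not use \eqref{eq:tesler}.
\end{remark}

\begin{example}
For $\mu=(2,1)$ and $n=4$ the formula gives
\[
\langle\Ht_{4,(2,1)},h_1^4\rangle=1+4(q+t)+5q^2+11qt+5t^2+3qt(q+t),
\]
whose value at $q=t=1$ is $36=3!\,S(4,3)$.
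\end{example}

\section{Nested Hilbert schemes}

From now on fibre products are derived. Fix $j\leq k$ and set $m=k-j$.

Let $H_k^\circ$ be the open set of those $\xi$ whose coordinate ring is generated by
some linear form. In suitable coordinates such a $\xi$ has ideal $(f(x),y-g(x))$, with $f$
monic of degree $k$, and its subschemes correspond to the monic factors of $f$.

\subsection{Two dimension estimates}

\begin{lemma}\label{lem:dim1}
The pairs $\xi'\subset\xi$ in $H_j\times H_k$ form a set of dimension $2k$. Those with
$\xi\notin H_k^\circ$ form a set of dimension at most $2k-2$.
\end{lemma}
\begin{proof}
Consider a point at which $\xi'$ and $\xi$ have lengths $a\leq c$, with $c\ge1$. By (H1) and (H2),
its position and the two local subschemes depend on $c+1$ parameters if
$a\in\{0,c-1,c\}$, and on at most $a+c$ parameters otherwise. This number is $2c$ for
$c=1$, it is $2c-1$ for $c=2$, and it is at most $2c-2$ for $c\geq3$. Finally,
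$H_k^\circ$ contains every $\xi$ supported at $k-1$ or more points.
\end{proof}

\begin{lemma}\label{lem:dim2}
Let $\delta\geq0$. The pairs of ideals $I'\supset I$ of colengths $j$ and $k$ for which
the socle of $I'/I$ has dimension at least $\delta+1$ at some point form a set of
dimension at most $2k-2\delta$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the locus defined by this condition in the stack of $A$-modules of
length $m$. Ellingsrud and Lehn \cite{EL} show that the Quot scheme of length $m$
quotients of $A^r$ has dimension $m(r+1)$. They also show that, in its product with the
plane, the locus where the socle of the quotient at the given point has dimension $i$
has codimension at least $2i$. For $r=m$ this Quot scheme maps onto the stack with
fibres of dimension $m^2$. Hence $\dim\Sigma\leq m-2\delta$.

It remains to show that, for a fixed module $E$ of length $m$, the pairs formed by
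$I'\in H_j$ and a surjection $\varphi\colon I'\to E$ depend on at most $2j+m$
parameters. The obstruction to extending $\varphi$ along a tangent vector of $H_j$ is
given by the composite
\[
\Hom_A(I',A/I')\longrightarrow\Ext^1_A(I',I')\xrightarrow{\ \varphi\ }\Ext^1_A(I',E).
\]
The ideal $I'$ has projective dimension at most one, so $\Ext^1_A(I',-)$ is right exact
and the second map is onto. Moreover $I'$ annihilates $\Ext^1_A(I',A)$, so
$\Ext^1_A(I',A)\to\Ext^1_A(I',A/I')$ is bijective and the first map is onto as well.
The tangent space at $(I',\varphi)$ therefore has dimension
\[
2j-\dim\Ext^1_A(I',E)+\dim\Hom_A(I',E)=2j+m. \qedhere
\]
\end{proof}

\subsection{The kernels $\cR_{j,k}$}

Let
\[
F_{j,k}=H_{j,j+1}\times_{H_{j+1}}H_{j+1,j+2}\times_{H_{j+2}}\cdots
\times_{H_{k-1}}H_{k-1,k},
\]
and let $\cR_{j,k}$ be the derived direct image of its structure sheaf on
$H_j\times H_k$.

\begin{lemma}\label{lem:kernel}
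The complex $\cR_{j,k}$ is a sheaf of algebras, and its spectrum is a normal
Cohen--Macaulay variety of dimension $2k$. The group $\Sn_m$ acts on this variety by
reordering the points of $\xi\setminus\xi'$, with quotient $N_{j,k}$.
\end{lemma}
\begin{proof}
Applying (H3) $m$ times, we get
\[
R\Gamma\bigl(\cR_{j,k}\otimes(P_j\boxtimes P_k^*)\bigr)=R\Gamma(H_k,P_k\otimes P_k^*),
\]
which is concentrated in degree $0$ by (H4). The bundle $P_j^*\boxtimes P_k$ is
tilting on $H_j\times H_k$. Hence $\cR_{j,k}$ has a left resolution by sums of copies of
this bundle, and so $\cR_{j,k}\in D^{\leq0}$.

By (H1) and (H2), the derived scheme $F_{j,k}$ is quasi-smooth of virtual dimension
$2k$. Its dualizing line bundle is the product of the $m$ bundles $L^{-1}$, which is the
pullback of $\cO(1)\boxtimes\cO(-1)$. Grothendieck duality gives
\[
\cR_{j,k}^\vee\cong\cR_{j,k}\otimes\bigl(\cO(1)\boxtimes\cO(-1)\bigr)[-2j].
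\]
Thus $\cR_{j,k}$ has Tor-amplitude in $[-2j,0]$. Its support has codimension at least
$2j$ by Lemma~\ref{lem:dim1}. Apply Lemma~\ref{lem:depth} at an associated point of its
lowest cohomology sheaf. We find that $\cR_{j,k}$ is a sheaf, whose projective
dimension and codimension are both $2j$. So it is Cohen--Macaulay.

Over $H_k^\circ$ each step of the tower $F_{j,k}\to H_k$ is finite and flat. There
$F_{j,k}$ is an ordinary scheme, which locally parametrizes $g$ and a factorization
$f=f'\cdot(x-z_1)\cdots(x-z_m)$. It is therefore smooth and irreducible. By
Lemma~\ref{lem:dim1} and Serre's criterion, $\Spec\cR_{j,k}$ is normal and irreducible.
It is thus the normalization of $N_{j,k}$ in the $\Sn_m$-cover that orders the points
of $\xi\setminus\xi'$, which proves the last assertion.
\end{proof}

Since $\cO_{N_{j,k}}$ is a direct summand of $\cR_{j,k}$, the variety $N_{j,k}$ is
Cohen--Macaulay. Note that $N_{0,k}=N_{k,k}=H_k$ and $N_{k-1,k}=H_{k-1,k}$.

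For $j_0\leq\dots\leq j_s$ set
\[
N_{j_0,\dots,j_s}=N_{j_0,j_1}\times_{H_{j_1}}\cdots\times_{H_{j_{s-1}}}N_{j_{s-1},j_s}.
\]
The convolution of the kernels $\cR_{j_{i-1},j_i}$ is $\cR_{j_0,j_s}$, and taking
invariants of a finite group commutes with convolution. So, if $\mathrm{pr}$ is the
projection to $H_{j_0}\times H_{j_s}$, we have
\begin{equation}\label{eq:young}
R\,\mathrm{pr}_*\,\cO_{N_{j_0,\dots,j_s}}
=(\cR_{j_0,j_s})^{\Sn_{j_1-j_0}\times\dots\times\Sn_{j_s-j_{s-1}}}.
\end{equation}
This sheaf of algebras contains $\cO_{N_{j_0,j_s}}$, which gives a morphism
$N_{j_0,\dots,j_s}\to N_{j_0,j_s}$. In the same way (H3) gives, on $N_{j,k}$,
\begin{equation}\label{eq:pushP}
R\pi_*\rho^*P_j=P_k^{\Sn_m}.
\end{equation}
The group actions in \eqref{eq:young} and \eqref{eq:pushP} are the evident ones, because
this can be checked over reduced subschemes.

\subsection{Removing one point}

Suppose that $j<k$, and let $\gamma\colon N_{j,k-1,k}\to N_{j,k}$ be the morphism just
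defined. The inclusion $L\subset\gamma^*\cM_{j,k}$ induces a map
\begin{equation}\label{eq:onepoint}
\cM_{j,k}^*\longrightarrow R\gamma_*L^{-1}.
\end{equation}

\begin{proposition}\label{prop:onepoint}
The map \eqref{eq:onepoint} is an isomorphism.
\end{proposition}
\begin{proof}
We first work over $H_k^\circ$. Write $f=f'h$, where $f'$ defines $\xi'$, so that
$\cM_{j,k}\cong\cO[x]/(h)$. The map $\gamma$ adjoins a root $z$ of $h$, and $L$ is spanned
by $(h(x)-h(z))/(x-z)$. The coefficients of this polynomial in $x$ are monic polynomials
in $z$ of degrees $0,\dots,m-1$. They form a basis of $\cO[z]/(h)$, so
\eqref{eq:onepoint} is bijective over $H_k^\circ$.

Now regard the cone $C$ of \eqref{eq:onepoint} as a perfect complex on
$H_j\times H_k$, and suppose that it is nonzero. Let $\eta$ be a generic point of its
support, and let $\delta$ be the dimension of the fibre of $N_{j,k-1,k}$ over $\eta$.
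We localize at $\eta$.

If $\delta=0$, then $\gamma$ is finite and $R\gamma_*L^{-1}\cong R\gamma_*\cO$. By
\eqref{eq:young} this is a maximal Cohen--Macaulay sheaf on $N_{j,k}$, and so is
$\cM_{j,k}^*$. By Lemma~\ref{lem:dim1} the map between them is bijective in codimension
one. Hence it is bijective, a contradiction.

Suppose that $\delta\geq1$. We have $R^\delta\gamma_*\cO=0$ by \eqref{eq:young}, and
$L^{-1}$ is a quotient of the pullback of $\cB_k^*$ by a subbundle. As $\delta$ is the
fibre dimension, it follows that $R^\delta\gamma_*L^{-1}=0$. Thus $C\in D^{\leq\delta-1}$.

The derived scheme $N_{j,k-1,k}$ is quasi-smooth of relative virtual dimension $2$ over
the Cohen--Macaulay variety $N_{j,k-1}$. Its dualizing complex therefore lies in
$D^{\leq-2k}$, and duality gives $(R\gamma_*L^{-1})^\vee\in D^{\leq2j+\delta}$ on
$H_j\times H_k$. Since $\cM_{j,k}^*$ has projective dimension $2j$ there, $C$ has
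Tor-amplitude in $[-2j-\delta,\delta-1]$.

The fibre of $N_{j,k-1,k}$ over a pair $(I',I)$ is finite over the union of the
projectivized socles of $I'/I$. By Lemma~\ref{lem:dim2}, the point $\eta$ has
codimension at least $2j+2\delta$. The cohomology of $C$ has finite length, so by
Lemma~\ref{lem:depth} it starts in degree at least $\delta$. This contradicts
$C\in D^{\leq\delta-1}$.
\end{proof}

\section{The resolution}

\subsection{The total complex}

For $\sigma=\{j_1<\dots<j_s\}\subset[k]$ write $N_\sigma=N_{j_1,\dots,j_s,k}$, with
$N_\emptyset=H_k$ and $\max\emptyset=0$. The maps that forget subschemes organize the
$N_\sigma$ into a cube of derived schemes over $H_k$. This cube is compatible with the
chains of surjections
\[
\cB_k\to\cB_{j_s}\to\dots\to\cB_{j_1}\to\cB_0=0 .
\]
The required coherence is Proposition~\ref{prop:coherence} in the Appendix.

Let $F=(F_j)_{0\le j\le k}$ be a family of bundles on the varieties $N_{j,k}$, given by a
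fixed tensor product of copies of $\cB_j^*$, $\cM_{j,k}^*$ and $\cB_k^*$. For $i\leq j$ we
have natural maps $\cB_i^*\to\cB_j^*$ and $\cM_{i,k}^*\to\cM_{j,k}^*$. So we obtain a
covariant cube of complexes on $H_k$,
\[
\sigma\longmapsto R\pi_*(N_\sigma,F_{\max\sigma}).
\]

\begin{definition}
We denote by $\Tot_k(F)$ the total complex of this cube, in which the vertex $\sigma$ is
shifted by $[-|\sigma|]$. We set
\[
K_{n,k}=\Tot_k\bigl((\cM_{j,k}^*)^{\otimes n}\bigr),\qquad
U_{n,k}=\Tot_k\bigl((\cB_j^*)^{\otimes n}\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:filtration}
The complex $\Tot_k(F)$ has a filtration with graded pieces
$R\pi_*(F_j\otimes\rho^*\cO(1))[-j]$ for $0\leq j\leq k$. The piece $F_0$ is a quotient
of $\Tot_k(F)$.
\end{lemma}
\begin{proof}
Filter by $j=\max\sigma$. For $j\geq1$, write $\sigma=\sigma'\cup\{j\}$ with
$\sigma'\subset[j-1]$, and let $\Sn_{\sigma'}\subset\Sn_j$ be the Young subgroup with
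cuts at $\sigma'$. By \eqref{eq:young} with $j_0=0$ and base change, the direct image of
$\cO_{N_\sigma}$ on $N_{j,k}$ is $\rho^*P_j^{\Sn_{\sigma'}}$. The maps between these
bundles are the inclusions, as one sees over reduced subschemes.

The Coxeter complex of $\Sn_j$ is a sphere whose reduced homology is the sign
representation. Hence, for any representation $V$ of $\Sn_j$, the complex
$\bigoplus_{\sigma'}V^{\Sn_{\sigma'}}$ has cohomology only in degree $j-1$, where it is
the sign-isotypic part of $V$. For $V=P_j$ this part is $\cO(1)$.
\end{proof}

\subsection{The cases $n\leq k$}

\begin{proposition}\label{prop:small}
We have $K_{n,k}=0$ for $n<k$, and $K_{k,k}\cong P_k^*$.
\end{proposition}
\begin{proof}
We argue by induction on $k$, the case $k=0$ being clear. Let $k\geq1$. If $n=0$, the
edges $\sigma\to\sigma\cup\{k\}$ of the cube are isomorphisms, so $K_{0,k}=0$.

Let $n\geq1$. Since $\cM_{k,k}=0$, only the vertices $\sigma\subset[k-1]$ contribute. For
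such a $\sigma$, pull back to $N_{\sigma}\times_{N_{j,k}}N_{j,k-1,k}$, where
$j=\max\sigma$, and project the last tensor factor onto $L^{-1}$. This defines a map of
cubes. It is an isomorphism at each vertex, by Proposition~\ref{prop:onepoint}, base
change and the projection formula. Therefore
\begin{equation}\label{eq:recursion}
K_{n,k}\cong R\pi_*(L^{-1}\otimes K'),
\end{equation}
where $K'$ is a complex on $H_{k-1,k}$. Namely, $K'$ is the total complex of the cube
for $k-1$, pulled back to $H_{k-1,k}$ and taken with coefficients
$(\cM_{j,k}^*)^{\otimes(n-1)}$.

The exact sequences $0\to\cM_{j,k-1}^*\to\cM_{j,k}^*\to L^{-1}\to0$ are natural in $j$.
They filter $K'$ with graded pieces
\[
\bigl(L\rho^*K_{a,k-1}\otimes L^{-(n-1-a)}\bigr)^{\oplus\binom{n-1}{a}},
\qquad 0\leq a\leq n-1,
\]
where $L\rho^*$ is the derived pullback. If $n<k$, all of them vanish by induction. If
$n=k$, we get $K'\cong\rho^*P_{k-1}^*$. Since $\pi^!\cO=L^{-1}$ by (H2), the dual of
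\eqref{eq:recursion} is then $K_{k,k}^\vee\cong R\pi_*\rho^*P_{k-1}=P_k$.
\end{proof}

\subsection{The amplitude of $K_{n,k}$}

\begin{proposition}\label{prop:amplitude}
Let $n,k\geq0$.
\begin{enumerate}
\item We have $K_{n,k}^\vee\in D^{\leq0}$, and the map
$\cB_k^{\otimes n}\to H^0(K_{n,k}^\vee)$ is onto.
\item Near a point $\xi\in H_k$, we have $K_{n,k}\in D^{\leq\max(0,\,e(\xi)-1)}$.
\item If $K_{a,k}\in D^{\leq0}$ near $\xi$ for all $a<k+e(\xi)$, then the same holds for
all $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma~\ref{lem:filtration} and duality, $K_{n,k}^\vee$ has a filtration whose
graded pieces are the complexes \eqref{eq:pieces}. The piece with $j=0$ is
$\cB_k^{\otimes n}$, and it maps to $K_{n,k}^\vee$. For $j\geq1$, the fibre of
$N_{j,k}\to H_k$ over $\xi$ is finite over $\Hilb^j(\xi)$, which has dimension at most
$j-1$ by (H1). So the $j$-th piece lies in $D^{\leq-1}$, and both assertions follow.

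(2) The exact sequences $0\to\cB_j^*\to\cB_k^*\to\cM_{j,k}^*\to0$ are natural in $j$.
Take tensor powers of the two-term complexes that they provide for $\cM_{j,k}^*$ and for
$\cB_j^*$. We find that
\begin{align}
K_{n,k}&\text{ is filtered by copies of }
U_{a,k}\otimes(\cB_k^*)^{\otimes(n-a)}[a],&&0\leq a\leq n,\label{eq:KU}\\
U_{n,k}&\text{ is filtered by copies of }
K_{a,k}\otimes(\cB_k^*)^{\otimes(n-a)}[-a],&&0\leq a\leq n.\label{eq:UK}
\end{align}
By \eqref{eq:UK} and Proposition~\ref{prop:small}, we have $U_{a,k}=0$ for $a<k$, and
$U_{k,k}[k]$ is a vector bundle. By Lemma~\ref{lem:filtration}, near $\xi$ the $j$-th
graded piece of $U_{a,k}$ lies in degrees at most $j+\dim\Hilb^j(\xi)$. Hence
\begin{equation}\label{eq:Ubound}
U_{a,k}[a]\in D^{\leq k+e(\xi)-a}\qquad\text{for all }a.
\end{equation}
We use this bound for $a\geq k+1$ in \eqref{eq:KU}.

(3) We have $U_{a,k}[a]\in D^{\leq0}$ near $\xi$ for every $a$. This follows from
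\eqref{eq:UK} and the hypothesis when $a<k+e(\xi)$, and from \eqref{eq:Ubound}
otherwise. We conclude by \eqref{eq:KU}.
\end{proof}

\section{Proofs of the theorems and some consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $K_{n,k}^\vee$ has a filtration with graded pieces \eqref{eq:pieces}.
It remains to identify $K_{n,k}^\vee$ with $Q_{n,k}$.

Suppose that $\xi$ is supported at $s$ points. By (H1) we have
$\dim\Hilb^j(\xi)\leq k-s$, so $e(\xi)\leq\max(0,k-s-1)$. Moreover such subschemes form a
locus of codimension $k-s$. By Proposition~\ref{prop:amplitude}, at any point of $H_k$
of codimension $c$ the complex $K_{n,k}^\vee$ therefore has Tor-amplitude in
$[-\max(0,c-2),0]$.

If $K_{n,k}^\vee\neq0$, let $H^i$ be its lowest cohomology sheaf, and let $c$ be the
codimension of an associated point of $H^i$. Lemma~\ref{lem:depth} gives
$0\geq i\geq\min(c,2)$, so $i=c=0$. Thus $K_{n,k}^\vee$ is a torsion-free sheaf, and by
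Proposition~\ref{prop:amplitude}(1) it is a quotient of $\cB_k^{\otimes n}$.

We identify this quotient at a reduced $\xi$. The fibre of $N_\sigma$ over $\xi$ is the
set of chains of subsets of $\xi$ whose sizes are the elements of $\sigma$. At a chain
with largest member $S$, the fibre of $(\cM^*)^{\otimes n}$ has a basis indexed by the
maps $u\colon[n]\to\xi$ that avoid $S$. So the fibre of $K_{n,k}$ is a direct sum over
all maps $u$. The summand of $u$ is the augmented cochain complex of the poset of
nonempty subsets of $\xi\setminus u([n])$. It is $\C$ in degree $0$ if $u$ is onto, and it
is acyclic otherwise. Hence $\cB_k^{\otimes n}\to K_{n,k}^\vee$ is generically the
restriction to surjective maps, and $K_{n,k}^\vee=Q_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For an equivariant class $G$ on $H_j$, write $G(\nu)$ for its character at $\xi_\nu$. We
claim that, for the correspondence $N_{j,k}$,
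\[
(R\pi_*L\rho^*G)(\mu)=\sum_{\nu\vdash j}c_{\mu\nu}\,G(\nu).
\]
By \eqref{eq:pushP} and (H3), this holds when $G$ is an isotypic component of $P_j$: both
sides are then the corresponding Schur coefficient of $h_{k-j}^\perp\Ht_\mu$. These
components span the localized equivariant $K$-theory of $H_j$, because the $\Ht_\nu$ form
a basis. This proves the claim.

The class of $(\cM_{j,k}^*)^{\otimes n}$ is a sum of products of classes pulled back from
$H_j$ and from $H_k$. So by Lemma~\ref{lem:filtration}, the derived fibre of $K_{n,k}$ at
$\xi_\mu$ has Frobenius characteristic
\[
\sum_{\nu\subset\mu}(-1)^{|\nu|}c_{\mu\nu}\,T_\nu\,
h_n\bigl[X\cdot(B_\mu-B_\nu)(q^{-1},t^{-1})\bigr].
\]
Passing to the dual inverts $q$ and $t$. We conclude by \eqref{eq:invert} and
Proposition~\ref{prop:pieri}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Since $K_{n,k}=Q_{n,k}^\vee$, the projective dimension of $Q_{n,k}$ at $\xi$ is at most
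$d$ exactly when $K_{n,k}\in D^{\leq d}$ near $\xi$. The two assertions are therefore
parts (2) and (3) of Proposition~\ref{prop:amplitude}, the cases $n\le k$ being covered by
Proposition~\ref{prop:small}.
\end{proof}

\begin{corollary}\label{cor:families}
Suppose that $\mu\vdash k$ satisfies one of the following conditions:
\begin{enumerate}
\item $\mu$ is obtained from a rectangle by removing at most two cells;
\item $\mu$ does not contain $(3,2,1)$;
\item $\mu=(a,2,1^b)$ for some $a\geq2$ and $b\geq0$.
\end{enumerate}
Then, for every $n\geq k$, the ring $R_{n,\mu}$ is a bigraded version of the permutation
representation on ordered set partitions of $[n]$ with $k$ blocks, and
$\Frob R_{n,\mu}=\Ht_{n,\mu}$. In particular the series \eqref{eq:nabla} is Schur positive.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:char} and~\ref{thm:tor}, it is enough to show that
$e(\xi_\mu)\leq1$.

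(1) The scheme $\xi_\mu$ lies in a complete intersection $\zeta$ of length $k'\leq k+2$,
supported at the origin. As $\zeta$ is Gorenstein, taking annihilators identifies
$\Hilb^j(\zeta)$ with $\Hilb^{k'-j}(\zeta)$. For $j<k$, the latter has dimension at most
$k'-j-1\leq k-j+1$ by (H1).

(2) The ideal of any subscheme of $\xi_\mu$ contains a monomial of degree two. By the
Hilbert--Burch theorem it has at most three local generators, so the socle of the
quotient has dimension at most two. A subscheme of colength $k-j$ is reached by dividing
$k-j$ times by a line in the socle. Hence $\dim\Hilb^j(\xi_\mu)\leq k-j$.

(3) The ideal of $\xi_\mu$ contains $x^2y$ and $xy^2$. We show that the ideals $J$ of any
fixed finite colength in $\C[[x,y]]/(x^2y,xy^2)$ depend on at most two parameters.
Recall that a proper ideal of finite colength of the node $\C[[x,y]]/(xy)$ has the form
$(x^u,y^v)$ or $(x^u+cy^v)$.
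\begin{itemize}
\item If $xy\in J$, then $J$ is an ideal of the node, so it depends on at most one
parameter.
\item If $J\not\subset(x,y)^2$, then up to exchanging the variables $J=(y-g(x),x^j)$. The
condition $x^2g\equiv0\pmod{x^j}$ leaves at most two parameters.
\item If $xy\notin J\subset(x,y)^2$, let $\bar J$ be the image of $J$ in the node. Then $J$
is the graph of a linear map $\bar J/(x,y)\bar J\to\C\,xy$. Either $\bar J$ has two
generators and no parameter, or it has one generator and one parameter.
\end{itemize}
Thus $\dim\Hilb^j(\xi_\mu)\leq2\leq k-j+1$ for $j<k$.
\end{proof}

\begin{remark}
Suppose that $Q_{n,k}$ is locally free at $\xi_\mu$, and that a reduced $\xi$ tends to
$\xi_\mu$ under dilations. Then $R_{n,\mu}$ is the flat limit of the rings of functions on
the surjections $[n]\to\xi$. For $\mu=(k)$ this limit is the ring $R_{n,k}$ of \cite{HRS}. By
\cite{HRS,GHRY}, the function $\Ht_{n,(k)}$ is therefore
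$\omega\Delta'_{e_{k-1}}e_n|_{t=0}$ with its coefficients in $q$ reversed. So the family
$\Ht_{n,\mu}$ contains both the Macdonald polynomials and, up to exchanging $q$ and $t$, the
specialization studied in \cite[Section~5]{DIV}.
\end{remark}

\section{Open problems}

Conjecture~\ref{conj} remains open for general shapes, and so does the Schur positivity
of $\Ht_{n,\mu}$. By \eqref{eq:KU} and \eqref{eq:UK}, the conjecture is equivalent to
the bound $U_{a,k}\in D^{\leq a}$ for all $a$ and $k$. We have established this bound near
$\xi$ except in the range $k<a<k+e(\xi)$, where fibre dimensions alone do not suffice.

It would also be interesting to have a combinatorial formula for $\Ht_{n,\mu}$. It should
reduce to the Haglund--Haiman--Loehr formula for $n=k$, and to the statistics on ordered
set partitions of \cite{HRW} for $\mu=(k)$.

\appendix
\section{Coherence of the cube}

Let $H=\bigsqcup_kH_k$. Let $G_{j,k}\to H_j\times H_k$ be the smooth variety of surjective
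\emph{linear} maps $\cB_k\to\cB_j$. Composition makes $G=\bigsqcup G_{j,k}$ the scheme of
morphisms of a category whose scheme of objects is $H$. All the bundles, maps and exact
sequences used in Section~6 are strictly functorial on the nerve of $G$. Restriction of
functions defines a map from $N=\bigsqcup N_{j,k}$ to $G$.

\begin{proposition}\label{prop:coherence}
The derived schemes $N_{j_0,\dots,j_s}$ form the nerve of a category object in derived
schemes, and $N\to G$ extends to a map of nerves. This structure is unique, and it is
$\mathbb{T}$-equivariant.
\end{proposition}
\begin{proof}
Derived schemes over $H\times H$ form a monoidal $\infty$-category under $\times_H$. Its
associative algebras are the category objects with scheme of objects $H$ \cite{Hau}.
Since $G$ is such an algebra, the slice over $G$ is monoidal, and an algebra in the slice
is an algebra with a homomorphism to $G$ \cite[Section~2.2.2]{Lu}. It is enough to show
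that, for each $s\geq0$, the space of maps over $G$ from the $s$-fold product
$N\times_H\dots\times_HN$ to $N$ is contractible. Indeed, the endomorphism operad of $N$ in
the slice is then the terminal planar operad.

Fix $j_0\leq\dots\leq j_s$. Over $H_{j_0}\times H_{j_s}$, the scheme $N_{j_0,j_s}$ is affine
and $G_{j_0,j_s}$ is open in a vector bundle. Maps from $N_{j_0,\dots,j_s}$ to either of
them therefore correspond to algebra maps into
$R\,\mathrm{pr}_*\cO_{N_{j_0,\dots,j_s}}$. By \eqref{eq:young} this is an ordinary sheaf of
algebras, torsion-free on $N_{j_0,j_s}$. Hence both mapping spaces are sets, and their
elements are determined over the locus of reduced subschemes.

Over that locus $N_{j_0,j_s}$ embeds in $H_{j_0}\times H_{j_s}$. So the map constructed
after \eqref{eq:young} is the only map to $N_{j_0,j_s}$. It commutes with the maps to $G$,
because a composite of restrictions of functions is a restriction. The required mapping
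space is thus a point. The same argument applies to derived schemes with an action of
$\mathbb{T}$.
\end{proof}

The cubes of Section~6, and the map of cubes in the proof of Proposition~\ref{prop:small},
are made of face maps of this nerve.

\begin{thebibliography}{BGLQZ}

\bibitem[BGLQZ]{BGLQZ} H. Bai, F. Gu, Z. Lin, D. Qiu and M. Zhang,
\emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem[BHMPS]{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger,
\emph{A proof of the extended Delta conjecture}, Forum Math. Pi 11 (2023).

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid,
\emph{The McKay correspondence as an equivalence of derived categories},
J. Amer. Math. Soc. 14 (2001).

\bibitem[CNO]{CNO} E. Carlsson, N. Nekrasov and A. Okounkov,
\emph{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. 14 (2014).

\bibitem[DIV]{DIV} M. D'Adderio, A. Iraci and A. Vanden Wyngaerd,
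\emph{The Delta square conjecture}, Int. Math. Res. Not. (2021).

\bibitem[DM]{DM} M. D'Adderio and A. Mellit,
\emph{A proof of the compositional Delta conjecture}, Adv. Math. 402 (2022).

\bibitem[EL]{EL} G. Ellingsrud and M. Lehn,
\emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. 37 (1999).

\bibitem[GHRY]{GHRY} A. Garsia, J. Haglund, J. Remmel and M. Yoo,
\emph{A proof of the Delta conjecture when $q=0$}, Ann. Comb. 23 (2019).

\bibitem[GHT]{GHT} A. Garsia, M. Haiman and G. Tesler,
\emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients},
S\'em. Lothar. Combin. 42 (1999).

\bibitem[Gi]{Gi} V. Ginzburg,
\emph{Isospectral commuting variety, the Harish-Chandra $D$-module, and principal
nilpotent pairs}, Duke Math. J. 161 (2012).

\bibitem[GM]{GM} V. Goryunov and D. Mond,
\emph{Vanishing cohomology of singularities of mappings}, Compositio Math. 89 (1993).

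\bibitem[Gth]{Gth} S. Griffeth,
\emph{The $n!$ theorem via quaternionic rotation of Cherednik algebras}, arXiv:2611.27113.

\bibitem[Gri]{Gri} S. Griffin,
\emph{Ordered set partitions, Garsia--Procesi modules, and rank varieties},
Trans. Amer. Math. Soc. 374 (2021).

\bibitem[GKSX]{GKSX} P. L. Guo, M. Kang, C. Su and R. Xiong,
\emph{Macdonald intersections and the $N!/k$ conjecture}, arXiv:2611.09638.

\bibitem[HRW]{HRW} J. Haglund, J. Remmel and A. Wilson,
\emph{The Delta conjecture}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[HRS]{HRS} J. Haglund, B. Rhoades and M. Shimozono,
\emph{Ordered set partitions, generalized coinvariant algebras, and the Delta conjecture},
Adv. Math. 329 (2018).

\bibitem[H1]{H1} M. Haiman,
\emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. 14 (2001).

\bibitem[H2]{H2} M. Haiman,
\emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the
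plane}, Invent. Math. 149 (2002).

\bibitem[Hau]{Hau} R. Haugseng,
\emph{Segal spaces, spans, and semicategories}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem[QZ]{QZ} D. Qiu and M. Zhang,
\emph{The $(km,kn)$-square paths theorem}, arXiv:2610.16353.

\bibitem[Sc]{Sc} L. Scala,
\emph{Cohomology of the Hilbert scheme of points on a surface with values in
representations of tautological bundles}, Duke Math. J. 150 (2009).

\end{thebibliography}

\end{document}
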